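\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Uniqueness of Golden Measurements at a $\nu$-Factory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the wrong-sign muon spectrum at a neutrino factory has no parameter degeneracy. The setting is exact three-family oscillations through any finite number of uniform layers of matter. The expected spectrum for one polarity, at any single baseline and in any energy window, determines the three angles, the phase $\delta$, both mass differences and their ordering. It also determines the thickness and density of every layer. This holds even if the normalization and the background are unknown rational functions of the energy. For a bounded number of unknowns, finitely many bins with Gaussian resolution suffice. For a density profile of arbitrary shape, the six oscillation parameters are unique once right-sign muons are added and $\theta_{12}<45^\circ$ is assumed. We also give a limit on the statistical precision in $\delta$ that holds for all baselines and profiles.
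\end{abstract}

The leptonic mixing angles and mass splittings are now measured, while the phase $\delta$, the mass ordering and the octant of $\theta_{23}$ remain the targets of long baseline experiments. A muon storage ring probes all three through the golden transition $\nu_e\to\nu_\mu$, seen as wrong-sign muons. Cervera {\em et al.}~\cite{golden} found that energy bins and two beam polarities separate $\theta_{13}$ from $\delta$, or from a constant matter potential, and that a baseline near 3000 km does this best. Their evidence was a set of two-parameter fits, with the other parameters supplied from outside.

It soon emerged that the two golden probabilities at one energy admit up to eight solutions \cite{eight}. These have been classified for the second-order probability in uniform matter \cite{MU}. Remedies include a second baseline or a further channel \cite{magic}, and the energy dependence of a single polarity \cite{BE}. Spectral data are expected to remove the false solutions in principle \cite{MU}, and simulations examine this for particular set-ups, with priors on the other parameters and on the density \cite{coloma,DG}. We know of no proof for the exact probability.

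Less is known when the density profile is itself unknown \cite{OS}. With two flavors a profile and its mirror image give the same spectrum, and the inverse scattering approach needs phases that are not observed \cite{ETC,OW}. Symmetric profiles have been fitted numerically with known oscillation parameters \cite{OW}, and an inversion formula exists for solar and supernova neutrinos when matter effects are weak \cite{ATV}. Three-family probabilities are known to be sensitive to the orientation of the profile \cite{AHLO}.

Here we solve the two problems together, with no expansion in $\theta_{13}$, in the solar splitting or in the density. We treat layered matter first and then arbitrary profiles. Afterwards we turn to finite resolution, and to the precision and the choice of baseline.

Our set-up is a single detector at a known distance $L$. Label the mass states by increasing mass in either ordering, and let $D={\rm diag}(D_1,D_2,D_3)$ with $D_j=m_j^2/2$. We assume throughout that the masses are distinct and that no $U_{ej}$ or $U_{\mu j}$ vanishes. The measured values satisfy this for every $\delta$. Rephase the mass states so that $u_j=U_{ej}>0$, and put
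\be
w_j=U_{\mu j},\qquad p_j=u_j^2,\qquad \gamma_j=u_jw_j .
\ee
Unitarity gives
\be\label{unit}
\sum_jp_j=1,\qquad \sum_j\gamma_j=0,\qquad \sum_j\frac{|\gamma_j|^2}{p_j}=1 .
\ee
With $V=\sqrt2\,G_Fn_e$, the evolution matrix and the golden probability are defined by
\be\label{evol}
i\,\partial_xS=\Big(\frac DE+V(x)\,uu^T\Big)S,\qquad S(0)=1,\qquad P(E)=|w^TS(L)\,u|^2 .
\ee
Antineutrinos have $V\to-V$ and $w\to\bar w$. Complex conjugation of (\ref{evol}) shows that their probability is $P(-E)$, so we let $E$ take either sign. The expected spectrum is
\be\label{spec}
n(E)=F(E)\,P(E)+B(E).
\ee
Here $F\not\equiv0$ is the product of flux, cross section and efficiency, and $B$ is the background. Both are unknown real rational functions of any degree.\footnote{Piecewise polynomial models are covered, since the window may be shrunk to lie within one piece. Some restriction is necessary, because a completely free $B$ can imitate any signal.} A {\em window} is an open interval of energies that contains neither $E=0$ nor a pole of $F$ or $B$. We say that the data {\em determine} a quantity if all admissible hypotheses that give those data agree on it.

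\head{Layered matter.}
Let the beam cross $N$ layers, of thicknesses $\ell_a>0$ and constant potentials $v_a>0$, with $\sum_a\ell_a=L$. The number $N$ is finite but unknown, and no symmetry of the profile is assumed. Write $\Phi=\sum_a\ell_av_a$ for the total column depth.

\medskip\noindent
{\bf Theorem 1.} {\it For layered matter, the spectrum $n(E)$ on any window determines $m_2^2-m_1^2$, $m_3^2-m_2^2$, the matrix $U$ up to rephasings, the profile $V(x)$, and the functions $F$ and $B$.}
\medskip

Since the states are labelled by mass, this includes the ordering, as well as the octant and $\delta$. In the proof we write $n$ as a finite sum of oscillating terms and show that each term is fixed by the data. The terms can be placed in a plane, where they lie in a hexagon. Its corners give the oscillation parameters and its sides give the profile.

\step{1. Matter eigenstates.}
For real $\epsilon$ the matrix $D+\epsilon uu^T$ has simple eigenvalues $\Lambda_1<\Lambda_2<\Lambda_3$. Indeed, a degenerate eigenspace would contain a vector orthogonal to $u$. That vector would be an eigenvector of $D$, hence a multiple of a basis vector $e_j$, which contradicts $u_j\neq0$.

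The $\Lambda_j(\epsilon)$ and the real unit eigenvectors $\psi_j(\epsilon)$ are therefore analytic along the whole real axis. They are also algebraic, that is, each satisfies a polynomial equation whose coefficients are polynomials in $\epsilon$. Near $\epsilon=0$,
\be\label{pert}
\Lambda_j=D_j+\epsilon p_j+O(\epsilon^2),\qquad
\psi_j=e_j+\epsilon\sum_{k\ne j}\frac{u_ju_k}{D_j-D_k}\,e_k+O(\epsilon^2).
\ee
For large $|\epsilon|$ the rank-one term dominates, so $\Lambda_j/\epsilon\to\delta_{j3}$ as $\epsilon\to+\infty$ and $\Lambda_j/\epsilon\to\delta_{j1}$ as $\epsilon\to-\infty$. The Hamiltonian in a layer of potential $v$ has eigenvalues $\lambda_j(E;v)=\Lambda_j(Ev)/E$, which thus obey
\be\label{lim}
\lambda_j=\frac{D_j}{E}+vp_j+O(E),\qquad
\lambda_j(+\infty;v)=v\,\delta_{j3},\qquad
\lambda_j(-\infty;v)=v\,\delta_{j1}.
\ee

\step{2. Sum over paths.}
A {\em path} $\sigma=(\sigma_1,\dots,\sigma_N)$ chooses one eigenstate in each layer. Let $\phi_j(\sigma)=\sum_{a:\,\sigma_a=j}\ell_av_a$ be the column depth it spends in state $j$. Then $\phi_j\ge0$ and $\sum_j\phi_j=\Phi$. Diagonalizing each layer gives the exact formula
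\be
w^TS(L)u=\sum_\sigma A_\sigma(E)\,e^{-i\Theta_\sigma(E)},
\ee
where, with $\psi^{(a)}=\psi_{\sigma_a}(Ev_a)$,
\begin{align}
\Theta_\sigma&=\sum_a\ell_a\lambda_{\sigma_a}(E;v_a)-\sum_jp_j\phi_j(\sigma),\label{Theta}\\
A_\sigma&=e^{-i\sum_jp_j\phi_j(\sigma)}\;\big(w^T\psi^{(N)}\big)\prod_{a=1}^{N-1}\big(\psi^{(a+1)}\!\cdot\psi^{(a)}\big)\;\big(\psi^{(1)}\!\cdot u\big).\label{A}
\end{align}
By (\ref{lim}), the Laurent series of $\Theta_\sigma$ at $E=0$ has no constant term. By (\ref{pert}), the overlap at an interface is $1+O(E^2)$ if the state does not change. For a change $k\to j$ it is
\be\label{jump}
\psi_j(Ev_{a+1})\cdot\psi_k(Ev_a)=E\,(v_{a+1}-v_a)\,\frac{u_ju_k}{D_j-D_k}+O(E^2).
\ee
For the path that stays in state $j$ we write $A_j$ and $\Theta_j$. It has
\be\label{const}
A_j(0)=\gamma_je^{-ip_j\Phi}\neq0,\qquad \Theta_j=LD_j/E+O(E).
\ee
Collecting equal exponents in (\ref{spec}), we obtain the finite sum
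\be\label{expand}
n=\sum_\Theta R_\Theta\,e^{-i\Theta},\qquad
R_\Theta=B\,\delta_{\Theta,0}+F\sum_{\Theta_\sigma-\Theta_\tau=\Theta}A_\sigma\bar A_\tau .
\ee
All the functions $\Theta$ and $R_\Theta$ are algebraic in $E$, and meromorphic along the real axis.

\step{3. Each term is fixed by the data.}
We need a classical fact of Liouville type. Let $h_1,\dots,h_K$ and $R_1,\dots,R_K$ be algebraic functions on an interval, with no difference $h_k-h_l$ constant for $k\ne l$. Then $\sum_kR_ke^{-ih_k}\equiv0$ implies that all $R_k\equiv0$.

To see this, take a nontrivial relation with the fewest terms. It has $K\ge2$. Dividing by the first term, we may assume $R_1=1$ and $h_1=0$. Differentiation gives the shorter relation $\sum_{k\ge2}(R_k'-iR_kh_k')e^{-ih_k}=0$, whose coefficients must all vanish. Hence $dR_2/R_2=i\,dh_2$ on a compact Riemann surface on which $R_2$ and $h_2$ are meromorphic. The left side has at most simple poles. The nonconstant function $h_2$ has a pole, so the right side has a pole of order at least two. This is a contradiction.

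Now subtract the expansions (\ref{expand}) of two hypotheses that agree on a window. If two exponents differ by a constant there, they do so everywhere, and the constant is zero because neither has a constant term at $E=0$. So the fact above applies. The data therefore determine every $\Theta$ for which $R_\Theta\not\equiv0$, together with $R_\Theta$, along the whole real axis.

\step{4. The hexagon.}
Assign to each of these exponents the point
\be
(X,Y)=\big(\Theta(+\infty)-\Theta(-\infty),\;\Theta(+\infty)\big).
\ee
This definition refers to no hypothesis, so the resulting finite set of points is determined by the data. For $\Theta=\Theta_\sigma-\Theta_\tau$ put $\kappa_j=\phi_j(\sigma)-\phi_j(\tau)$. Equations (\ref{lim}) and (\ref{Theta}) give
\be\label{XY}
X=\kappa_3-\kappa_1,\qquad Y=\kappa_3-\sum_jp_j\kappa_j .
\ee
This linear map is one-to-one on the plane $\sum_j\kappa_j=0$, because $X=0$ forces $\kappa=t(1,-2,1)$, and then $Y=3p_2t$.

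The vectors $\kappa$ lie in the hexagon $|\kappa_j|\le\Phi$ of that plane, whose corners are $\Phi(e_j-e_l)$ with $j\neq l$. The background sits at the center. Since every $\ell_av_a$ is positive, the corner $(j,l)$ is reached only by $\sigma\equiv j$, $\tau\equiv l$. Its coefficient $FA_j\bar A_l$ is nonzero by (\ref{const}). The convex hull of our set of points is thus exactly the image of the hexagon under (\ref{XY}). The three corners with $X>0$ are
\be
\begin{array}{ll}
(3,1):&(X,Y)=\Phi\,(2,\;2p_1+p_2),\\
(3,2):&(X,Y)=\Phi\,(1,\;p_1+2p_2),\\
(2,1):&(X,Y)=\Phi\,(1,\;p_1-p_2).
\end{array}
\ee
They can be recognized without knowing any parameter: $(3,1)$ is the rightmost, and $(3,2)$ lies directly above $(2,1)$. The other three corners are their negatives. The coordinates give $\Phi$, $p_1$ and $p_2$, and hence $p_3$. The exponent at the corner $(j,l)$ has residue $L(D_j-D_l)$ at $E=0$. Both mass differences, and so the ordering, are determined.

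\step{5. The mixing matrix.}
Write $F=fE^s+O(E^{s+1})$, with $f$ real and nonzero. By (\ref{const}), the coefficient at the corner $(j,l)$ begins with $fE^s\gamma_j\bar\gamma_l\,e^{-i(p_j-p_l)\Phi}$. The phase factor is known from step 4. We therefore know $s$ and the numbers $C_{jl}=f\gamma_j\bar\gamma_l$ for $j\ne l$. For distinct $j,k,l$, using (\ref{unit}),
\be\label{triple}
f|\gamma_j|^2=\frac{C_{jk}C_{lj}}{C_{lk}},\qquad f=\sum_j\frac{f|\gamma_j|^2}{p_j}.
\ee
This gives $f$ and all the products $\gamma_j\bar\gamma_l$. So $w$ is determined up to an overall phase, which we now fix. The $\tau$ row of $U$ follows, up to a phase, from unitarity.

\step{6. The profile.}
Measure position by the column depth $y=\int_0^xV$. For $0<y<\Phi$, let $J(y)$ be the jump $v_{a+1}-v_a$ if there is an interface at $y$, and zero otherwise. For distinct $j,k,l$, consider the point
\[
\kappa_l=-\Phi,\qquad \kappa_k=y,\qquad \kappa_j=\Phi-y
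\]
on a side of the hexagon. It requires $\tau\equiv l$, while $\sigma$ spends a depth $y$ in state $k$ and the rest in state $j$. The third state thus acts as a reference wave for the other two.\footnote{The same geometry is used in optical phase retrieval, where the sides of a triangular object are read from its autocorrelation \cite{fienup}.}

By (\ref{jump}), each change of state costs a factor $E$. At most two such paths $\sigma$ have a single change. One goes from $k$ to $j$ at depth $y$, and the other from $j$ to $k$ at depth $\Phi-y$. With $r_j=\gamma_j/p_j$, the sum of all the $R_\Theta$ located at this point is therefore
\be
fE^{s+1}\,\bar\gamma_l\;e^{i[p_l\Phi-p_ky-p_j(\Phi-y)]}\;\frac{p_jp_k}{D_j-D_k}\;G_{jk}(y)+O(E^{s+2}),
\ee
where
\be
G_{jk}(y)=r_jJ(y)-r_kJ(\Phi-y).
\ee
The prefactor is known and nonzero, so all six functions $G_{jk}$ are determined. The difference
\be\label{J}
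G_{jk}(y)-G_{lk}(y)=(r_j-r_l)\,J(y)
\ee
eliminates the mirror term. The $r_j$ are nonzero and satisfy $\sum_jp_jr_j=0$, so they are not all equal. Hence (\ref{J}) determines $J$.

Only the potential $v_1$ of the first layer remains. It satisfies
\be
L=\int_0^\Phi\frac{dy}{v_1+\sum_{y'<y}J(y')} ,
\ee
and the right side is strictly decreasing in $v_1$. So $V$ is known as a function of $y$, and $dx=dy/V$ gives it as a function of $x$. Now $P$ and the $A_j$ are known. Any corner coefficient gives $F$, and $B=n-FP$. This proves Theorem 1. $\square$

\medskip
The theorem also holds for the transition $\nu_\mu\to\nu_e$ measured with conventional beams. The Hamiltonian in (\ref{evol}) is a symmetric matrix, so transposing $S(L)$ reverses the profile. The amplitude $u^TS(L)\bar w$ is then a golden amplitude with $w\to\bar w$ and $V(x)\to V(L-x)$. Three-family mixing is essential in either channel: if $U_{e3}=0$ the problem reduces to two flavors and the mirror ambiguity returns.

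\head{Arbitrary profile.}
Now let $V$ be any real integrable function on $[0,L]$, and put $\Phi=\int_0^LV$. The exponents are no longer algebraic, so we use in addition the right-sign muons from the same beam. After reversing the sign of $E$, their spectrum has the form $n_r=F_rP_r+B_r$, with $P_r=|w^TS(L)\bar w|^2$. The functions $F_r\not\equiv0$ and $B_r$ are again unknown and rational. We admit hypotheses in which the two mass gaps are unequal and the lighter member of the closer pair has the larger $p_j$. The second condition is the solar result $\theta_{12}<45^\circ$.

\medskip\noindent
{\bf Theorem 2.} {\it Under these assumptions, $n$ and $n_r$ on any windows determine both mass differences, their ordering, and $U$ up to rephasings, whatever the profile.}
\medskip

We first find $S(L)$ as $E\to0$. Let $y(x)=\int_0^xV$ and $W={\rm diag}\big(e^{i[D_jx/E+p_jy(x)]}\big)S$. Then $\partial_xW=-iKW$, where $K_{jj}=0$ and
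\be
K_{jk}=V(x)\,u_ju_k\,e^{i[(D_j-D_k)x/E+(p_j-p_k)y(x)]}\qquad(j\ne k).
\ee
The functions $Q(x)=\int_0^xK$ tend to zero by the Riemann--Lebesgue lemma. They are equicontinuous, since $\|K\|\le|V|$, so the convergence is uniform. Integration by parts gives $W(L)-1=-iQ(L)W(L)+\int_0^LQKW$, which tends to zero because $W$ is unitary. Thus $P-P_0\to0$ as $E\to0$, where
\be\label{P0}
P_0=\sum_{j,l}\gamma_j\bar\gamma_l\,e^{-i(p_j-p_l)\Phi}\,e^{-i(D_j-D_l)L/E}.
\ee
The same holds for $P_r$, with $\gamma_j$ replaced by $q_j=|w_j|^2$.

Suppose that a second hypothesis, marked by a tilde, gives the same $n$ on a window. The Dyson series shows that $S$ is entire in $1/E$, so $FP+B=\tilde F\tilde P+\tilde B$ at all real $E\neq0$ other than poles. Let $s$ be the smaller of the orders of $F$ and $\tilde F$ at $E=0$. Let $f$ and $\tilde f$ be their coefficients of $E^s$, which are not both zero.

The rational function $E^{-s}(\tilde B-B)=E^{-s}(FP-\tilde F\tilde P)$ is bounded near zero, and so has a limit there. Hence $fP_0-\tilde f\tilde P_0$ is a trigonometric sum in $1/E$ with a limit at infinity, and must be constant. The gaps are unequal, so the six terms of (\ref{P0}) with $j\neq l$ have distinct nonzero frequencies. It follows that $f$ and $\tilde f$ are both nonzero, and that the frequencies and their coefficients agree. Repeating the argument for $n_r$, we find that the data determine the frequencies and the associated numbers
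\be\label{two}
f\,\gamma_j\bar\gamma_l\,e^{-i(p_j-p_l)\Phi},\qquad f_r\,q_jq_l\,e^{-i(p_j-p_l)\Phi}\qquad(j\ne l).
\ee

The frequencies fix the mass spectrum up to inversion. In either case they show which two of the isolated, middle and remaining states belong to each coefficient. The moduli in (\ref{two}) give the $|\gamma_j|$ and the $q_j$, each set up to a common factor. The conditions $\sum_jq_j=1$ and $\sum_jp_j=1$, with $p_j=|\gamma_j|^2/q_j$, remove both factors. The condition $\theta_{12}<45^\circ$ now tells us which member of the closer pair is lighter, and this fixes the ordering.

Finally, the matter phase cancels in the ratio of the two numbers in (\ref{two}). We thus know $(f/f_r)\gamma_j\bar\gamma_l$ for $j\ne l$, and (\ref{triple}) gives $U$ as before. $\square$

\head{Finite bins and resolution.}
A detector records neither the true energy nor a continuous spectrum. Let the true spectrum be (\ref{spec}) on a fixed closed interval $[E_1,E_2]$ with $0<E_1<E_2$, and zero outside it. Let the reconstructed variable be $\eta=h(E)$ plus Gaussian noise of known width. Here $h$ is a known smooth function with $h'>0$. For example, $h=\log E$ describes a constant relative resolution. Allow at most $N$ layers, and let $F$ and $B$ be polynomials of degree at most $g$. The hypotheses $\vartheta$ then range over an open set in $\mathbb R^d$, with
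\be
d=6+(2N-1)+2(g+1).
\ee

\noindent
{\bf Theorem 3.} {\it For almost every choice of $2d+1$ bin edges in $\eta$, the expected bin counts determine all the quantities in Theorem 1. The same edges work for every true hypothesis.}
\medskip

The counting argument is due to Sontag \cite{sontag}. For two hypotheses, let $Z(\vartheta,\tilde\vartheta,\eta)$ be the difference of their expected numbers of events below $\eta$. It is smooth in all its arguments and analytic in $\eta$. If the hypotheses differ in any quantity of Theorem 1, their true spectra differ. Gaussian convolution is one-to-one, so $Z$ is not identically zero in $\eta$.

Suppose that these hypotheses give equal counts for the edges $\eta_1,\dots,\eta_{2d+1}$. Then each $\eta_i$ is a zero of $Z$, of some finite order $k_i\ge1$:
\be
\partial_\eta^{k_i-1}Z(\vartheta,\tilde\vartheta,\eta_i)=0,\qquad
\partial_\eta^{k_i}Z(\vartheta,\tilde\vartheta,\eta_i)\ne0 .
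\ee
For fixed $k_i$, the implicit function theorem shows that these conditions define a manifold of dimension $2d$ in the variables $(\vartheta,\tilde\vartheta,\eta_1,\dots,\eta_{2d+1})$. Its projection to the space $\mathbb R^{2d+1}$ of edges has measure zero. There are only countably many choices of the $k_i$, which proves the theorem. $\square$

\medskip
For such bins, take any compact set of wrong hypotheses with positive rates. The Poisson $\Delta\chi^2$, evaluated on the expected counts, is continuous and positive on this set. Its minimum is therefore positive and grows in proportion to the exposure.

\head{Precision and baseline.}
Uniqueness holds at every baseline, so the choice of $L$ is a question of precision. Information limits on $\delta$ have been evaluated numerically for given beams \cite{qfi}. For the golden channel we can give one limit that covers all baselines and profiles. In this section we use the standard labelling of the mass states, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

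Consider $N_\mu$ decays of unpolarized muons of energy $E_\mu$, an on-axis detector with $N_T$ nucleons, and a cross section $\sigma_0E$. For perfect efficiency the forward flux \cite{geer} gives
\be\label{flux}
F_0(E)=\frac{12N_\mu N_T\sigma_0}{\pi m_\mu^2E_\mu^2L^2}\,E^3(E_\mu-E),\qquad 0<E<E_\mu .
\ee
The Fisher information on $\delta$ is $I=\int F_0\,(\partial_\delta P)^2/P\;dE$. Inefficiency, smearing, binning, $\delta$-independent backgrounds and marginalization over other parameters can only lower it.

\medskip\noindent
{\bf Theorem 4.} {\it For every baseline, integrable profile and value of the oscillation parameters,}
\be\label{bound}
I\le I_*=\frac{N_\mu N_T\sigma_0E_\mu}{2\pi m_\mu^2}\;c_{23}^2\sin^22\theta_{12}\,(\Delta m^2_{21})^2 .
\ee

As is well known \cite{YKT}, $\theta_{23}$ and $\delta$ can be rotated out of the evolution for any profile, so that $P=|c_{23}b_2e^{-i\delta}+s_{23}b_3|^2$ at $x=L$. The unit vector $b$ starts at $(1,0,0)$ and evolves with the flavor Hamiltonian $H$ taken at $\theta_{23}=\delta=0$. With $\alpha=s_{12}c_{12}\Delta m^2_{21}$, its second component obeys
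\be\label{b2}
i\,\partial_xb_2=H_{22}\,b_2+\frac{\alpha}{2E}\,(c_{13}b_1-s_{13}b_3).
\ee
The entry $H_{22}$ is real and the bracket has modulus at most one, so $|b_2(L)|\le|\alpha|L/2E$. Therefore
\be\label{point}
\frac{(\partial_\delta P)^2}{P}=4\big(\partial_\delta\sqrt P\big)^2\le4c_{23}^2|b_2|^2\le\frac{c_{23}^2\alpha^2L^2}{E^2}.
\ee
Integrating against (\ref{flux}) gives (\ref{bound}). The antineutrino case is identical. $\square$

\medskip
The constant is nearly the best possible. As $L\to0$,
\[
\sqrt P\simeq\frac{c_{13}L}{2E}\,\big|c_{23}\alpha e^{-i\delta}+s_{23}s_{13}(\Delta m^2_{31}-s_{12}^2\Delta m^2_{21})\big| .
\]
For the measured parameters the second term is the larger one. There is then a value of $\delta$ at which $I/I_*\to c_{13}^2\simeq0.98$.

As an example, take the 50 GeV machine and 40 kT detector of \cite{golden}, with $10^{21}$ decays of each polarity. Use $\sigma_0=0.67$ and $0.34\times10^{-38}$ cm$^2$/GeV for $\nu$ and $\bar\nu$, together with $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, $\sin^22\theta_{12}=0.85$ and $c_{23}^2=1/2$. The two polarities sum to $I_*\simeq1.1\times10^3$. By the Cram\'er--Rao inequality, no baseline allows an unbiased golden measurement of $\delta$ to better than about $1.7^\circ$ with this exposure.

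The optimal baseline has a closed form in one limit. Take constant $V$, keep the other parameters known, and let first $\Delta m^2_{21}\to0$ and then $\theta_{13}\to0$. With $\zeta=VL/2$, Eq.~(\ref{b2}) and the corresponding equation for $b_3$ give
\[
\frac{b_2}{\alpha}\to-\frac{iL}{2E}\,e^{-i\zeta}\,\frac{\sin\zeta}{\zeta},\qquad
\frac{b_3}{s_{13}}\to-\frac{i\Delta m^2_{31}}{2E}\int_0^Le^{-i\Delta m^2_{31}(L-x)/2E-iVx}\,dx .
\]
The last integral is a real multiple of $e^{-i\zeta-i\Delta m^2_{31}L/4E}$, and is nonzero for almost every $E$. The bound (\ref{point}) allows us to take the limits under the energy integral, so
\be\label{factor}
\frac{I}{I_*}\to\frac{\sin^2\zeta}{\zeta^2}\int_0^16t(1-t)\,\sin^2\!\Big(\frac{\Delta m^2_{31}L}{4E_\mu t}\mp\delta\Big)\,dt ,
\ee
with the upper sign for neutrinos. The single-energy form of this dependence appears in \cite{coloma}.

At fixed $L/E_\mu$ the integral is constant and $I_*\propto L$, so $I\propto\sin^2\zeta/\zeta$. For every $\delta$, the global maximum is at the first positive root of $\tan\zeta=2\zeta$:
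\be\label{opt}
L\simeq2.33/V .
\ee
This is about 3700 km for a density of 3.3 g/cm$^3$ and an electron fraction of $1/2$, close to the distance that \cite{golden} selected numerically.

These results have limits that should be kept in mind. Theorems 1--3 concern expected rates, and their proofs continue the spectrum analytically far outside the window. They exclude exact degeneracies, but they give neither a stable estimator nor the exposure needed to reject a close imitation. That exposure may be enormous for thin layers \cite{OW} or flexible backgrounds. We therefore claim no smaller error bars than those of the simulations \cite{coloma,DG}. Equation (\ref{opt}) ignores correlations and systematic errors, which can move the optimum of a real experiment.

\head{Conclusions.}
The separation of two parameters found numerically in \cite{golden} extends to an exact uniqueness theorem for all six. In layered matter it needs neither a second polarity, baseline or channel, nor outside values of the oscillation parameters, the density or the normalization. The same spectrum fixes the density profile, including its orientation, which is impossible with two flavors. Finitely many smeared bins retain this information.

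For a profile of arbitrary shape, the wrong-sign and right-sign spectra of one polarity fix the oscillation parameters, given $\theta_{12}<45^\circ$. Whether they also fix such a profile is left open.

The statistical precision on $\delta$ from golden events is limited by (\ref{bound}). The limit is set by the solar splitting, and no choice of baseline or matter profile evades it.

\begin{thebibliography}{99}
\bibitem{golden}
A.~Cervera, A.~Donini, M.~B.~Gavela, J.~J.~G\'omez Cadenas, P.~Hern\'andez, O.~Mena and S.~Rigolin, hep-ph/0007281; Nucl. Phys. {\bf B 579} (2000) 17.
\bibitem{eight}
J.~Burguet-Castell {\em et al.}, Nucl. Phys. {\bf B 608} (2001) 301;
H.~Minakata and H.~Nunokawa, JHEP {\bf 10} (2001) 001;
G.~L.~Fogli and E.~Lisi, Phys. Rev. {\bf D 54} (1996) 3667;
V.~Barger, D.~Marfatia and K.~Whisnant, hep-ph/0112119.
\bibitem{MU}
H.~Minakata and S.~Uchinami, arXiv:1001.4219.
\bibitem{magic}
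P.~Huber and W.~Winter, Phys. Rev. {\bf D 68} (2003) 037301;
A.~Donini, D.~Meloni and P.~Migliozzi, Nucl. Phys. {\bf B 646} (2002) 321.
\bibitem{BE}
J.~Bernab\'eu and C.~Espinoza, arXiv:0905.2913.
\bibitem{coloma}
P.~Coloma, A.~Donini, E.~Fern\'andez-Mart\'{\i}nez and P.~Hern\'andez, arXiv:1203.5651; see their Eq.~(3.8) for the single-energy error on $\delta$.
\bibitem{DG}
P.~B.~Denton and J.~Gehrlein, arXiv:2407.02572.
\bibitem{OS}
T.~Ota and J.~Sato, hep-ph/0011234.
\bibitem{ETC}
V.~K.~Ermilova, V.~A.~Tsarev and V.~A.~Chechin, Bull. Lebedev Phys. Inst. No.~3 (1988) 51, as discussed in \cite{OW}.
\bibitem{OW}
T.~Ohlsson and W.~Winter, hep-ph/0105293.
\bibitem{ATV}
E.~Kh.~Akhmedov, M.~A.~T\'ortola and J.~W.~F.~Valle, hep-ph/0502154.
\bibitem{AHLO}
E.~Kh.~Akhmedov, P.~Huber, M.~Lindner and T.~Ohlsson, hep-ph/0105029.
\bibitem{fienup}
J.~R.~Fienup, J. Opt. Soc. Am. {\bf 73} (1983) 1421.
\bibitem{sontag}
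E.~D.~Sontag, J. Nonlinear Sci. {\bf 12} (2002) 553.
\bibitem{qfi}
M.~Ignoti, C.~Frugiuele, M.~G.~A.~Paris and M.~G.~Genoni, arXiv:2511.20148;
N.~R.~S.~Chundawat, L.~A.~Delgadillo and Y.-F.~Li, arXiv:2605.30404.
\bibitem{geer}
S.~Geer, Phys. Rev. {\bf D 57} (1998) 6989.
\bibitem{YKT}
H.~Yokomakura, K.~Kimura and A.~Takamura, hep-ph/0207174.
\end{thebibliography}

\end{document}
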